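\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bbo}{\mathbbm 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\numberwithin{equation}{section}
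\allowdisplaybreaks

\title[Sharp homogenization for the sprinkled NLS]{Sharp homogenization for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cubic Schr\"odinger equation, with nonlinearity sprinkled according to a stationary random measure of finite intensity, homogenizes exactly when the measure obeys the law of large numbers. Under a variance bound the error has order \(\sqrt\epsilon\), and a central limit theorem for the measure implies one for the solutions in \(H^s\) for every \(s<\frac32\). Both exponents are optimal. We also obtain homogenization and Gaussian fluctuations for initial data in \(L^2\).
\end{abstract}

\maketitle

\section{Introduction}

To describe waves that self-interact only at randomly placed defects, Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} introduced a cubic Schr\"odinger equation whose coupling is a random measure \(\mu\) on \(\R\). When the wavelength is much larger than the spacing of the defects, one is led to
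\eq{NLSe}{\tag{NLS$_\epsilon$}
i\p_t\psi_\epsilon=-\p_x^2\psi_\epsilon+2|\psi_\epsilon|^2\psi_\epsilon\,d\mu_\epsilon,\qquad \psi_\epsilon(0)=\psi_0,
}
where \(\mu_\epsilon(E)=\epsilon\mu(E/\epsilon)\) and \(0<\epsilon\leq1\). We always assume that \(\mu\) is stationary and that \(\bbE\mu\) is Lebesgue measure \(m\). The candidate limit as \(\epsilon\to0\) is the solution of
\eq{NLS}{\tag{NLS}
i\p_t\psi=-\p_x^2\psi+2|\psi|^2\psi,\qquad\psi(0)=\psi_0.
}

This limit was justified by Harrop-Griffiths and Ntekoume \cite{HN} for \(\psi_0\in H^1\), when \(\mu\) has independent increments and its L\'evy measure has an exponential moment. Writing \(C_TH^s=C([-T,T];H^s)\), they proved that \(\psi_\epsilon\to\psi\) in \(L^p(d\bbP;C_TH^1)\), without a rate. They also proved that
\[
\varphi_\epsilon=\tfrac1{\sqrt\epsilon}(\psi_\epsilon-\psi)
\]
converges in distribution in \(C_TH^s\), for \(s<-\frac12\), to the solution of
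\eq{lin}{
i\p_t\varphi=-\p_x^2\varphi+4|\psi|^2\varphi+2\psi^2\bar\varphi+2|\psi|^2\psi\,\xi,\qquad\varphi(0)=0,
}
where \(\xi\) is spatial white noise. They asked whether more general measures can be treated.

In this article we find the exact condition on \(\mu\) for homogenization, the exact order of the error, and the exact range of Sobolev spaces in which the fluctuations converge. We work in either of two settings:
\begin{enumerate}
\item[(A)] \(\psi_0\in H^r\) for some \(r>\frac12\);
\item[(B)] \(\psi_0\in L^2\), and \(\bbE\,\mu([0,1))^q<\infty\) for some \(q>2\).
\end{enumerate}
Setting (B) reaches the regularity that is scaling-critical for a nonlinearity carried by a single atom.

Let \(I_k=[k,k+1)\). By a \emph{solution} of \eqref{NLSe} on \([-T,T]\) we mean a function \(u\in C_TL^2\) such that \(x\mapsto u(\cdot,x)\) is continuous into \(L^4(-T,T)\),
\eq{class}{
\sum_{k\in\Z}\bigl[1+\mu_\epsilon(I_k)\bigr]^2\sup_{x\in I_k}\|u(\cdot,x)\|_{L^4(-T,T)}^4<\infty,
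}
and the Duhamel formula holds. There is at most one solution (Corollary~\ref{c:unique}). The solutions used in \cite{HKV,HN} belong to this class, as we check in the proof of Corollary~\ref{c:moments}.

By the ergodic theorem (see, e.g., \cite{DVJ}), there is a random variable \(\bar\mu\) such that \(\mu_\epsilon(I)\to\bar\mu\,m(I)\), almost surely and in \(L^1(d\bbP)\), for each bounded interval \(I\). The law of large numbers is the condition
\eq{LLN}{\tag{LLN}
\bar\mu=1\quad\text{almost surely.}
}
It holds for every ergodic \(\mu\).

\begin{thrm}[Homogenization]\label{t:hom}
Let \(T>0\) and assume \eqref{LLN}. Suppose either that \textup{(A)} holds and \(s<\frac32\), or that \textup{(B)} holds and \(s=0\). Then there are events \(\Omega_\epsilon\), with \(\bbP(\Omega_\epsilon)\to1\), on which \eqref{NLSe} has a solution on \([-T,T]\) with \(\psi_\epsilon-\psi\in C_TH^s\), and
\[
\|\psi_\epsilon-\psi\|_{C_TH^s}\to0\quad\text{in probability as }\epsilon\to0.
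\]
Conversely, if this conclusion holds for one nonzero \(\psi_0\) as in \textup{(A)} and one \(s>\frac12\), then \eqref{LLN} holds.
\end{thrm}

Limits in probability or in distribution do not depend on how \(\psi_\epsilon\) is defined off \(\Omega_\epsilon\). Note that the difference \(\psi_\epsilon-\psi\) may be smoother than either solution.

A rate of convergence requires a quantitative hypothesis. Below, a step function is a finite linear combination of indicators of bounded intervals. For \(2\leq p<\infty\) we consider the condition
\eq{Vp}{\tag{V$_p$}
\Bigl\|\int f\,d\mu-\int f\,dx\Bigr\|_{L^p(d\bbP)}\lesssim\|f\|_{L^2}+\|f\|_{L^p}\quad\text{for real step functions }f.
}
The variance bound (V\(_2\)) says that \(\mu\) has bounded spectral density, and it implies \eqref{LLN}. Setting \(\nu_\epsilon=\frac1{\sqrt\epsilon}(\mu_\epsilon-m)\), we also consider the condition that, for some \(v\geq0\),
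\eq{CLT}{\tag{CLT}
\int f\,d\nu_\epsilon\to\<f,\xi\>\quad\text{in distribution, for real step functions }f.
}
Here \(\xi\) is white noise, normalized so that \(\<f,\xi\>\) has variance \(v\|f\|_{L^2}^2\).

\begin{thrm}[Fluctuations]\label{t:fluct}
Let \(T>0\) and assume \textup{(V\(_2\))}. Suppose either that \textup{(A)} holds and \(s<\frac32\), or that \textup{(B)} holds and \(s<\frac12\).
\begin{enumerate}[\upshape(i)]
\item The events \(\Omega_\epsilon\) may be chosen so that
\[
\bbE\bigl[\|\psi_\epsilon-\psi\|_{C_TH^s}^2\bbo_{\Omega_\epsilon}\bigr]\lesssim\epsilon.
\]
In setting \textup{(A)}, for each \(p\geq2\) for which \eqref{Vp} holds, we have
\eq{rate}{
\bbE\bigl[\|\psi_\epsilon-\psi\|_{C_TH^s}^p\bbo_{\Omega_\epsilon}\bigr]+\bbP(\Omega_\epsilon^c)\lesssim\epsilon^{\frac p2}.
}
\item If \eqref{CLT} holds, then \(\varphi_\epsilon\) converges in distribution in \(C_TH^s\) to the solution \(\varphi\) of \eqref{lin}, which is unique in \(C_TL^2\).
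\item If moreover \(v>0\) and \(\psi_0\neq0\), then almost surely \(\varphi\notin L^\infty((-T,T);H^{\frac32})\), and in particular \(\varphi\neq0\). Furthermore, \(\|\varphi_\epsilon\|_{L^\infty((-T,T);H^{3/2})}\to\infty\) in probability.
\end{enumerate}
\end{thrm}

By part (iii), neither the rate \(\sqrt\epsilon\) nor the range \(s<\frac32\) can be improved, however smooth \(\psi_0\) may be. In the energy space we obtain the precise size of the error, with no exceptional event.

\begin{cor}\label{c:moments}
Let \(\psi_0\in H^1\), \(T>0\), and \(1\leq p<\infty\). Suppose that \(\mu([0,1))\) has moments of all orders, so that \(\psi_\epsilon\) is almost surely global. If \eqref{LLN} holds, then \(\bbE\|\psi_\epsilon-\psi\|_{C_TH^1}^p\to0\). If \eqref{CLT} holds, and \textup{(V\(_n\))} holds for all even \(n\), then
\[
\lim_{\epsilon\to0}\epsilon^{-\frac p2}\,\bbE\|\psi_\epsilon-\psi\|_{C_TH^1}^p=\bbE\|\varphi\|_{C_TH^1}^p<\infty.
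\]
\end{cor}

All of these hypotheses are satisfied by the measures in \cite{HN}, for which the \(j\)th cumulant of \(\int f\,d\mu\) is a constant multiple of \(\int f^j\,dx\). More generally, suppose that every reduced cumulant measure of \(\mu\) has finite total variation (Brillinger mixing). Then the \(j\)th cumulant is \(O(\|f\|_{L^j}^j)\), and the moment--cumulant formula yields \eqref{CLT} and (V\(_n\)) for even \(n\). For measures with independent increments, finite variance already gives (V\(_2\)) and \eqref{CLT}.

We leave some questions open. For rough data or heavy-tailed \(\mu\), we do not prove almost sure global existence at fixed \(\epsilon\), but only existence on \([-T,T]\) with probability tending to one. In setting (B), we do not claim that the restrictions \(q>2\) and \(s<\frac12\) are optimal.

Apart from \cite{HN}, the closest earlier results are the following. Ntekoume \cite{Nt} proved homogenization for bounded couplings on \(\R^2\). Meng \cite{Meng} recently studied the \emph{linear} Schr\"odinger equation with an exponentially mixing sub-Gaussian potential; in one dimension he obtains the rate \(\sqrt\epsilon\) in \(L^2\) and a central limit theorem in \(H^s\) for \(s<-\frac12\). For semilinear elliptic equations, Bal and Jing \cite{BJ} identify the fluctuations with a term that is linear in the noise, as we shall do. The exponent \(\frac32\) also occurs as the well-posedness threshold for \(L^1\) potentials in work of Bai, Lian, and Wu \cite{BLW}.

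We now describe the proof. As is customary for point nonlinearities \cite{AT,AFH,HKV2}, we regard a solution as a family of functions of time, indexed by \(x\). The Duhamel term is then a superposition, against \(\mu_\epsilon\), of responses to point sources. Each response is almost two derivatives smoother than its source. This gain is invisible at fixed time, and it is what takes us from \(s<-\frac12\) to \(s<\frac32\).

The main obstacle is that \(\mu_\epsilon(I_k)\) is unbounded in \(k\). In \cite{HKV,HN} this is handled by a slowly varying random weight adapted to the measure. We use instead a \emph{deterministic} envelope \(\Theta\) adapted to \(\psi\), and look for \(\psi_\epsilon-\psi\) among functions whose traces at \(x\) have size \(O(\Theta(x))\). In setting (A), the nonlinear estimates then involve \(\mu_\epsilon\) only through the single number \(\int\Theta^2\,d\mu_\epsilon\), which is why one moment suffices. This \(\Theta\) is a spatial analogue of Tao's frequency envelopes \cite{Tao}. In setting (B), it is a supersolution of a nonlinear convolution inequality, in the spirit of Kalton and Verbitsky \cite{KV}. For the fluctuations, we show that the response to the noise factors through a Hilbert space, so that a variance bound is enough to control it. Conservation laws for \eqref{NLSe} enter only in Corollary~\ref{c:moments}.

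Section~\ref{s:prelim} collects linear and probabilistic estimates. Theorem~\ref{t:hom} is proved in Section~\ref{s:hom}, and Theorem~\ref{t:fluct} and Corollary~\ref{c:moments} in Section~\ref{s:fluct}. Appendix~\ref{a:linear} contains the proofs of two dispersive lemmas.

\section{Preliminaries}\label{s:prelim}

From now on we work on \([0,T]\), and \(C_TH^s\) refers to this interval. Negative times are treated by the symmetry \(u(t)\mapsto\overline{u(-t)}\). We assume \(\psi_0\neq0\). Implicit constants may depend on \(T\), \(\psi_0\), the exponents, and the law of \(\mu\), but never on \(\epsilon\) or on the sample. Our random functions are limits of Picard iterates, so their measurability is routine.

Let \(\cN(z)=2|z|^2z\) and \(\cN'(z)f=4|z|^2f+2z^2\bar f\). We recall \cite{Ts,Caz} that for \(\psi_0\in L^2\) the solution of \eqref{NLS} lies in \(C_TL^2\cap L^6_{t,x}\cap L_t^4L_x^\infty\). It lies in \(C_TH^r\) if \(\psi_0\in H^r\) and \(0\leq r\leq1\).

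We write \(u(x)\) for the function \(t\mapsto u(t,x)\), and set \(L_t^b=L^b(0,T)\) and \(H_t^\gamma=H^\gamma(0,T)\). For \(0\leq\gamma<\frac12\), extension by zero is bounded from \(H_t^\gamma\) to \(H^\gamma(\R)\), indicators of intervals are uniformly bounded multipliers on \(H_t^\gamma\), and
\eq{product}{
\|fg\|_{H_t^\gamma}\lesssim\|f\|_{L_t^\infty}\|g\|_{H_t^\gamma}+\|f\|_{H_t^\gamma}\|g\|_{L_t^\infty}.
}
The variables dual to \(t\) and \(x\) are \(\omega\) and \(\eta\).

For \(1\leq a,b<\infty\), let \(S^{a,b}\) be the space of continuous maps \(x\mapsto u(x)\in L_t^b\) with finite norm
\[
\|u\|_{S^{a,b}}=\bigl\|[u]_{k,b}\bigr\|_{\ell_k^a},\qtq{where}[u]_{k,b}=\sup_{x\in I_k}\|u(x)\|_{L_t^b}.
\]
Spatial translations act continuously on \(S^{a,b}\). The response to a source \(g(t)\) placed at \(y\), and the Duhamel integral against a signed measure \(\sigma\), are
\[
\cR_yg=-i\int_0^te^{i(t-\tau)\p_x^2}[g(\tau)\delta_y]\,d\tau\qtq{and}\cD_\sigma F=\lim_{R\to\infty}\int_{[-R,R)}\cR_yF(y)\,d\sigma(y).
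\]
Thus the Duhamel formula for \eqref{NLSe} reads \(u=e^{it\p_x^2}\psi_0+\cD_{\mu_\epsilon}\cN(u)\).

The next two lemmas are proved in Appendix~\ref{a:linear}. They are variants of the smoothing and maximal estimates of Kenig, Ponce, and Vega \cite{KPV1,KPV2}; see \cite{CN} for other Strichartz estimates in amalgam spaces.

\begin{lem}\label{l:free}
Let \(u=e^{it\p_x^2}f\). If \(2<a,b<\infty\) and \(\frac1a+\frac1b=\frac12\), then
\eq{Str}{
\|u\|_{S^{a,b}}\lesssim\|f\|_{H^{1/a-1/b}}.
}
If \(\frac12<r<1\), then
\eq{maximal}{
\sum_k\sup_{x\in I_k}\|u(x)\|_{L_t^\infty\cap H_t^{r/2}}^2+\sup_x\|u(x)\|_{H_t^{1/2}}^2\lesssim\|f\|_{H^r}^2.
}
Moreover, for all \(x,y\in\R\),
\eq{L4 decay}{
\|(\cR_yg)(x)\|_{L_t^4}\lesssim\<x-y\>^{-\frac12}\|g\|_{L_t^{4/3}}.
}
\end{lem}

For \(0\leq s<\frac12\), define \(2<a\leq4\leq b<\infty\) by \(\frac1a+\frac1b=\frac12\) and \(\frac1a-\frac1b=s\), and put
\[
W^s=S^{a,b}\cap C_TH^s.
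\]
In particular, \(W^0=S^{4,4}\cap C_TL^2\).

\begin{lem}\label{l:retarded}
With \(s,a,b\) as above, and \(F\) continuous from \(\R\) to \(L_t^{a'}\),
\eq{retarded}{
\|\cD_\sigma F\|_{W^s}\lesssim\Bigl\|\int_{I_k}\|F(y)\|_{L_t^{a'}}\,d|\sigma|(y)\Bigr\|_{\ell_k^{b'}}.
}
\end{lem}

Given \(\sigma\geq0\), we write \(Z_k=1+\sigma(I_k)\) and \(\|u\|_\sigma=\|Z_k^{1/2}[u]_{k,4}\|_{\ell^4}\). Since \(\frac1{a'}=\frac12+\frac1b\) and \(\frac1{b'}=\frac12+\frac1a\), Lemma~\ref{l:retarded} and H\"older's inequality give
\eq{trilinear}{
\|\cD_\sigma(u_1u_2f)\|_{W^s}\lesssim\|u_1\|_\sigma\|u_2\|_\sigma\|f\|_{S^{a,b}}.
}
Here and below, any factor in a product may be replaced by its complex conjugate.

Let \(J_1,\dots,J_n\) be the partition of \([0,T]\) into \(n\) equal intervals, in increasing order. If \(u\in S^{4,4}\), then \(\{u(x):x\in\bar I_k\}\) is compact in \(L_t^4\). Hence
\eq{mesh}{
\lim_{n\to\infty}\max_{i}\,[\bbo_{J_i}u]_{k,4}=0\quad\text{for each }k.
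}

\begin{cor}\label{c:unique}
The problem \eqref{NLSe} has at most one solution.
\end{cor}
\begin{proof}
Let \(u,u'\) be solutions and \(\sigma=\mu_\epsilon\). By \eqref{class}, \eqref{mesh}, and dominated convergence, \(\max_i(\|\bbo_{J_i}u\|_\sigma+\|\bbo_{J_i}u'\|_\sigma)\) is as small as we wish for large \(n\). Then \eqref{trilinear} with \(s=0\) shows successively that \(u=u'\) on \(J_1,\dots,J_n\).
\end{proof}

For sources with some time regularity, the decay in \eqref{L4 decay} improves to a square-integrable one. Given \(\frac12<r<1\), set
\[
\delta=\tfrac{2r-1}8\qtq{and}\alpha=\tfrac12+\delta.
\]

\begin{lem}\label{l:decay}
Uniformly in \(\lambda\geq1\) and \(x,y\in\R\),
\eq{decay}{
\|e^{-\lambda t}(\cR_yg)(x)\|_{H_t^\alpha}\lesssim\lambda^{-\frac\delta2}\<x-y\>^{-\alpha}\|e^{-\lambda t}g\|_{H_t^{r/2}}.
}
For \(g\in H_t^{r/2}\), the map \(y\mapsto\cR_yg\) is continuous in the norm \(\sup_x\<x\>^\alpha\|\cdot(x)\|_{H_t^\alpha}\).
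\end{lem}
\begin{proof}
Extend \(g\) by zero, and let \(u\) solve \(i\p_tu+\p_x^2u=g\delta_y\) with \(u=0\) for \(t<0\). The Fourier transform in time of \(e^{-\lambda t}u(x)\) is
\eq{Laplace}{
-\frac{e^{-\kappa|x-y|}}{2\kappa}\,\widehat{e^{-\lambda t}g}(\omega),\qtq{where}\kappa^2=\omega-i\lambda,\quad\Re\kappa>0.
}
We have \(|\kappa|^2\geq\max\{\<\omega\>,\lambda\}\geq1\). As \(2\Re\kappa\,|\Im\kappa|=\lambda\), we also have \(\Re\kappa\geq\frac1{2|\kappa|}\). Consequently,
\eq{kappa}{
|e^{-\kappa|z|}|\lesssim|\kappa|^\alpha\<z\>^{-\alpha}\qtq{and}\<\omega\>^\alpha|\kappa|^{\alpha-1}\leq\lambda^{-\frac\delta2}\<\omega\>^{\frac r2},
}
where we used \(\alpha-1=-\delta-(\frac12-2\delta)\) and \(\frac r2=\frac14+2\delta\). Plancherel's theorem gives \eqref{decay}. For each \(\omega\), the quantity \(\sup_x\<x\>^\alpha|e^{-\kappa|x-y|}-e^{-\kappa|x-y'|}|\) tends to zero as \(y'\to y\), and it is \(O(|\kappa|^\alpha)\) locally uniformly in \(y,y'\). Continuity follows by dominated convergence.
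\end{proof}

Spatial regularity will be measured through a Hilbert norm modeled on those of Bourgain \cite{Bo}. Given \(0\leq s<\frac32\) and a small \(\theta>0\), let \(\cH^s\) consist of the space-time distributions \(G\) with
\[
\|G\|_{\cH^s}^2=\iint\frac{\<\eta\>^{2s}\,\mathfrak m(\omega,\eta)^{1+\theta}}{\<\omega+\eta^2\>^2}\,|\widetilde G(\omega,\eta)|^2\,d\omega\,d\eta<\infty.
\]
Here \(\widetilde G\) is the space-time Fourier transform. We take \(\mathfrak m=\<\omega+\eta^2\>\) if \(s<\frac12\), and \(\mathfrak m=\min\{\<\omega\>,\<\omega+\eta^2\>\}\) if \(s\geq\frac12\).

\begin{lem}\label{l:Hilbert}
Let \(\gamma=0\) if \(0\leq s<\frac12\), and let \(\frac s2-\frac14<\gamma<\frac12\) if \(\frac12\leq s<\frac32\). For sufficiently small \(\theta\), the map \((y,g)\mapsto g\delta_y\) is continuous from \(\R\times H_t^\gamma\) to \(\cH^s\), and
\[
\|g\delta_y\|_{\cH^s}\lesssim\|g\|_{H_t^\gamma}.
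\]
There is a bounded linear map \(\Lambda_0\colon\cH^s\to C_TH^s\) with \(\Lambda_0(g\delta_y)=\cR_yg\). If \(s<\frac12\), then \(\Lambda_0\) is bounded into \(W^0\cap W^s\).
\end{lem}
\begin{proof}
Considering separately \(\eta^2\leq2\<\omega\>\) and \(\eta^2>2\<\omega\>\), we find
\[
\int\frac{\<\eta\>^{2s}\,\mathfrak m^{1+\theta}}{\<\omega+\eta^2\>^2}\,d\eta\lesssim\<\omega\>^{s-\frac12+\theta}\leq\<\omega\>^{2\gamma}.
\]
Indeed, on the first region the integrand is \(O(\<\omega\>^s\<\omega+\eta^2\>^{\theta-1})\). On the second it is \(O(|\eta|^{2s-2+2\theta})\) if \(s<\frac12\), and \(O(\<\omega\>^{1+\theta}|\eta|^{2s-4})\) otherwise. This proves the bound on \(g\delta_y\), and continuity follows by dominated convergence.

Define \(\Lambda_0\) by
\[
\widehat{\Lambda_0G}(t,\eta)=-\tfrac i{\sqrt{2\pi}}\,e^{-it\eta^2}\int\Bigl(\int_0^te^{i\tau(\omega+\eta^2)}\,d\tau\Bigr)\widetilde G(\omega,\eta)\,d\omega.
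\]
By Plancherel's theorem, \(\Lambda_0(g\delta_y)=\cR_yg\). The inner integral is \(O(\<\omega+\eta^2\>^{-1})\), and \(\int\mathfrak m^{-1-\theta}\,d\omega\lesssim1\). Cauchy--Schwarz in \(\omega\) therefore gives the bound in \(C_TH^s\).

If \(s<\frac12\), put \(\widehat{G_\rho}(\eta)=\widetilde G(\rho-\eta^2,\eta)\). Then \(\Lambda_0G\) is a constant multiple of
\[
\int\Bigl(\int_0^te^{i\tau\rho}\,d\tau\Bigr)e^{it\p_x^2}G_\rho\,d\rho.
\]
By \eqref{Str}, its norm in \(W^0\cap W^s\) is \(\lesssim\int\<\rho\>^{-1}\|G_\rho\|_{H^s}\,d\rho\lesssim\|G\|_{\cH^s}\).
\end{proof}

The hypotheses \eqref{LLN} and \eqref{Vp} have the following vector-valued consequences.

\begin{lem}\label{l:LLN}
Assume \eqref{LLN}. If \(Y\) is a Banach space and \(\cG\in L^1(\R;Y)\), then \(\bbE\|\int\cG\,d(\mu_\epsilon-m)\|_Y\to0\).
\end{lem}
\begin{proof}
The expectation is at most \(2\|\cG\|_{L^1}\), so it suffices to treat step functions. For these the claim is the ergodic theorem.
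\end{proof}

\begin{lem}\label{l:V}
Assume \eqref{Vp}, and let \(\cH\) be a separable Hilbert space. For \(h\in(L^2\cap L^p)(\R;\cH)\), the limit \(\int h\,d\nu_\epsilon=\lim_{R\to\infty}\int_{[-R,R)}h\,d\nu_\epsilon\) exists in \(L^p(d\bbP;\cH)\), and
\eq{V vector}{
\Bigl\|\int h\,d\nu_\epsilon\Bigr\|_{L^p(d\bbP;\cH)}\lesssim\|h\|_{L^2}+\|h\|_{L^p}.
}
\end{lem}
\begin{proof}
For real step functions, \eqref{V vector} follows from \eqref{Vp} by scaling, since \(\epsilon\leq1\). Suppose next that \(h\) is a step function with values in \(\R^n\), and let \(\mathbf g\) be an independent standard Gaussian vector. Using \(|z|^p=c_p\bbE_{\mathbf g}|z\cdot\mathbf g|^p\) and Minkowski's inequality,
\[
\bbE\Bigl|\int h\,d\nu_\epsilon\Bigr|^p\lesssim\bbE_{\mathbf g}\bigl[\|h\cdot\mathbf g\|_{L^2}^p+\|h\cdot\mathbf g\|_{L^p}^p\bigr]\lesssim\|h\|_{L^2}^p+\|h\|_{L^p}^p,
\]
uniformly in \(n\). A compactly supported \(h\) is a limit of step functions \(h_j\) in \(L^1\cap L^p\). As \(\bbE\mu_\epsilon=m\), we have \(\int h_j\,d\nu_\epsilon\to\int h\,d\nu_\epsilon\) in \(L^1(d\bbP;\cH)\), and \eqref{V vector} follows. It also shows that the truncations of a general \(h\) give a Cauchy family.
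\end{proof}

\section{Homogenization}\label{s:hom}

We begin with a deterministic measure \(\sigma\geq0\) in place of \(\mu_\epsilon\). Set
\[
V[w]f=\int_0^1\cN'(\psi+\tau w)f\,d\tau,
\]
so that \(\cN(\psi+w)-\cN(\psi)=V[w]w\). Then \(\psi+w\) satisfies the Duhamel formula if and only if
\eq{fixed}{
w=\ell+\cD_\sigma(V[w]w),\qtq{where}\ell=\cD_{\sigma-m}\cN(\psi).
}
Both \(V[w]f\) and \(\cN(\psi+w)-\cN(\psi+w')\) are linear combinations of products \(u_1u_2f\) with \(u_1,u_2\in\{\psi,w,w'\}\), where \(f=w-w'\) in the second case.

In each setting we will solve \eqref{fixed} in a space \(X\), and then invert the real-linear operator \(1-M\) on a space \(Y\subseteq C_TH^s\), where
\[
Mf=\cD_\sigma(V[w]f).
\]
Neither space depends on \(\sigma\).

Consider first setting (A). We may assume that \(\frac12<r<1\) and \(\frac12\leq s<\frac32\). Fix \(\gamma<\frac12\) with \(\gamma>\max\{\frac r2,\frac s2-\frac14\}\).

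Since \(\cN(\psi)\in C_TH^r\), the Duhamel formula, Minkowski's inequality, and \eqref{maximal} show that the sequence
\[
A_k=\sup_{x\in I_k}\|\psi(x)\|_{L_t^\infty\cap H_t^{r/2}}
\]
lies in \(\ell^2\), and that \(\sup_x\|\psi(x)\|_{H_t^{\gamma'}}<\infty\) for every \(\gamma'<\frac12\). The map \(x\mapsto\psi(x)\) is continuous into \(L_t^\infty\), hence by interpolation into \(H_t^\gamma\). Define
\[
\Theta(x)=\Bigl(\sum_k\<x-k\>^{-2\alpha}A_k^2\Bigr)^{\frac12}.
\]
As \(\alpha>\frac12\), the function \(\Theta\) is positive, bounded, and square integrable. It satisfies \(A_k\lesssim\Theta\) on \(I_k\), and
\eq{slow}{
\Theta(y)\lesssim\<x-y\>^\alpha\Theta(x).
}
Let \(X\) be the space of continuous maps \(x\mapsto f(x)\in H_t^\alpha\) with finite norm
\[
\|f\|_X=\sup_x\Theta(x)^{-1}\|f(x)\|_{H_t^\alpha},\qtq{and let}Y=X\cap C_TH^s.
\]

For continuous maps \(x\mapsto u(x)\in L_t^\infty\cap H_t^\gamma\) we also use the weaker norm
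\[
\|u\|_\flat=\sup_x\Bigl[\Theta(x)^{-1}\|u(x)\|_{L_t^\infty\cap H_t^{r/2}}+\|u(x)\|_{H_t^\gamma}\Bigr].
\]
Thus \(\|\psi\|_\flat<\infty\) and \(\|f\|_\flat\lesssim\|f\|_X\). If \(F=u_1u_2u_3\), then \eqref{product} gives
\eq{F bounds}{
\Theta(y)^{-3}\|F(y)\|_{H_t^{r/2}}+\Theta(y)^{-2}\|F(y)\|_{H_t^\gamma}\lesssim\prod_{j=1}^3\|u_j\|_\flat.
}
Combining this with \eqref{slow} and Lemmas~\ref{l:decay} and~\ref{l:Hilbert}, we see that \(y\mapsto\cR_yF(y)\) is continuous into \(Y\), and that
\begin{align}
\|\cR_yF(y)\|_Y&\lesssim\Theta(y)^2\|u_1\|_\flat\|u_2\|_\flat\|u_3\|_\flat,\label{key1}\\
\|e^{-\lambda t}\cR_yF(y)\|_X&\lesssim\lambda^{-\frac\delta2}\Theta(y)^2\|u_1\|_\flat\|u_2\|_\flat\|e^{-\lambda t}u_3\|_\flat,\label{key2}
\end{align}
uniformly for \(\lambda\geq1\).

\begin{prop}\label{p:A}
In setting \textup{(A)} there are \(c,C>0\) with the following property. If
\eq{good A}{
\int\Theta^2\,d\sigma\leq\int\Theta^2\,dx+1\qtq{and}\|\ell\|_Y\leq c,
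}
then \eqref{fixed} has a solution with \(\|w\|_X\leq1\) and \(\|\psi+w\|_\sigma<\infty\). Moreover, \(\|(1-M)^{-1}\|_{Y\to Y}\leq C\) and \(w=(1-M)^{-1}\ell\).
\end{prop}
\begin{proof}
Give \(X\) the equivalent norm \(\|f\|_*=\|e^{-\lambda t}f\|_X\). Integrate \eqref{key2} against \(\sigma\) and choose \(\lambda\) large, independently of \(\sigma\). Whenever \(\|w\|_X,\|w'\|_X\leq1\), we obtain
\eq{contraction}{
\begin{aligned}
\bigl\|\cD_\sigma\bigl[\cN(\psi+w)-\cN(\psi+w')\bigr]\bigr\|_*&\leq\tfrac12\|w-w'\|_*,\\
\|\cD_\sigma(V[w]f)\|_*&\leq\tfrac12\|f\|_*.
\end{aligned}
}
For small \(c\), the ball \(\{\|w\|_*\leq2\|\ell\|_*\}\) lies in the unit ball of \(X\). The right side of \eqref{fixed} is a contraction of this ball, which yields \(w\).

By \eqref{contraction}, \((1-M)^{-1}\) is bounded on \(X\). By \eqref{key1}, \(M\) is bounded from \(X\) to \(Y\). Hence \((1-M)^{-1}=1+M(1-M)^{-1}\) is bounded on \(Y\). Finally, \eqref{slow} gives
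\[
\|\psi+w\|_\sigma^2\lesssim\sum_kZ_k\Theta(k)^2\lesssim\int\Theta^2\,d(m+\sigma)<\infty.\qedhere
\]
\end{proof}

We turn to setting (B). Fix \(0\leq s<\frac12\) and let \(Y=W^0\cap W^s\). Since \(\cN(\psi)\in L^2_{t,x}\subseteq L_t^1L_x^2\), the estimate \eqref{Str} shows that \(\psi\in W^0\).

Let \(0<\vartheta<1\) be a small constant, to be chosen depending only on \(T\), \(s\), and \(q\). Until that choice is made, implicit constants are independent of \(\vartheta\). By \eqref{mesh} and dominated convergence, we may fix \(n\) so that
\[
A_k=\max_i\,[\bbo_{J_i}\psi]_{k,4}\qtq{satisfies}\|A\|_{\ell^4}\leq\vartheta.
\]
Choose a positive sequence \(B\geq A\) with \(\|B\|_{\ell^4}\leq3\vartheta\) such that \(A_k/B_k\to0\) and \(\<k\>^{1/2}B_k\to\infty\) as \(|k|\to\infty\). For non-negative sequences \(\Theta\), set
\[
(\cI\Theta)_k=\Bigl(\sum_j\<k-j\>^{-\frac{q'}2}\Theta_j^{4-q'}\Bigr)^{\frac1{q'}}.
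\]
As \(1<q'<2\), the discrete Hardy--Littlewood--Sobolev inequality shows that convolution with \(\<k\>^{-q'/2}\) maps \(\ell^{4/(4-q')}\) to \(\ell^{4/q'}\). Thus
\[
\|\cI\Theta\|_{\ell^4}\lesssim\|\Theta\|_{\ell^4}^{3-\frac4q},\qtq{with}3-\tfrac4q>1.
\]
For small \(\vartheta\), the iterates of \(\Theta\mapsto B+\cI\Theta\) starting from \(B\) therefore increase to a sequence with
\eq{super}{
\Theta=B+\cI\Theta\qtq{and}\|\Theta\|_{\ell^4}\leq6\vartheta.
}
This is our envelope. Let \(X\subseteq W^0\) be the space with norm
\[
\|f\|_X=\|f\|_{C_TL^2}+\sup_k\Theta_k^{-1}[f]_{k,4}.
\]

Suppose now that
\eq{good B}{
\sum_k\Theta_k^4Z_k^q\leq3^q\sum_k\Theta_k^4.
}
By H\"older's inequality and \eqref{super},
\[
\sum_j\<k-j\>^{-\frac12}\Theta_j^3Z_j\leq\Bigl(\sum_j\Theta_j^4Z_j^q\Bigr)^{\frac1q}(\cI\Theta)_k\lesssim\vartheta^{\frac4q}\Theta_k.
\]
We also have \(\|\Theta^3Z\|_{\ell^{4/3}}\lesssim\vartheta^3\). From \eqref{L4 decay} and \eqref{retarded} we conclude that
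\eq{key3}{
\|\cD_\sigma F\|_X+\|\cD_{\sigma-m}F\|_X\lesssim\vartheta^{\frac4q}\sup_k\Theta_k^{-3}[F]_{k,4/3}.
}

\begin{prop}\label{p:B}
In setting \textup{(B)}, for \(\vartheta\) small enough, there are \(c,C>0\) with the following property. If \eqref{good B} holds and \(\|\ell\|_X\leq c\), then \eqref{fixed} has a solution with \(\|w\|_X\leq C\|\ell\|_X\leq1\) and \(\|\psi+w\|_\sigma<\infty\). Moreover, \(\|(1-M)^{-1}\|_{Y\to Y}\leq C\). If \(\ell\in Y\), then \(w=(1-M)^{-1}\ell\in Y\).
\end{prop}
\begin{proof}
Let \(E\) stand for either \(X\) or \(Y\), and let \(\|f\|_{E,i}\) be its norm computed on \(J_1\cup\dots\cup J_i\). Suppose that each of \(u_1,u_2\) is either \(\psi\) or an element of the unit ball of \(X\). Then \([\bbo_{J_j}u_l]_{k,4}\leq\Theta_k\), and so \(\|\bbo_{J_j}u_l\|_\sigma\lesssim\vartheta\) by \eqref{good B}. We use \eqref{key3} for \(E=X\) and \eqref{trilinear} for \(E=Y\). Since \(\cD_\sigma\) is causal,
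\[
\|\cD_\sigma(u_1u_2f)\|_{E,i}\leq\sum_{j\leq i}\|\cD_\sigma(\bbo_{J_j}u_1u_2f)\|_E\lesssim\vartheta^{\frac4q}\sum_{j\leq i}\|f\|_{E,j}.
\]
For small \(\vartheta\), it follows that \eqref{contraction} holds in the equivalent norm
\[
\|f\|_*=\max_i2^{-i}\|f\|_{E,i}.
\]
The case \(E=X\) produces \(w\) as in Proposition~\ref{p:A}, and shows that \(w=\sum_jM^j\ell\) in \(X\). The case \(E=Y\) bounds \((1-M)^{-1}\) on \(Y\), and shows that the same series converges in \(Y\) when \(\ell\in Y\). Lastly, \([\psi+w]_{k,4}\leq(n+1)\Theta_k\), so \(\|\psi+w\|_\sigma<\infty\).
\end{proof}

Now take \(\sigma=\mu_\epsilon\), and write \(\ell_\epsilon\), \(w_\epsilon\), \(M_\epsilon\) for the corresponding objects. Let \(\Omega_\epsilon\) be the event that the hypotheses of Proposition~\ref{p:A}, respectively Proposition~\ref{p:B}, hold. On this event, \(\psi_\epsilon=\psi+w_\epsilon\) is the solution of \eqref{NLSe}.

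\begin{proof}[Proof of Theorem~\ref{t:hom}]
In setting (A), apply Lemma~\ref{l:LLN} to \(\Theta^2\), and to \(\cG(y)=\cR_y[\cN(\psi)(y)]\), which lies in \(L^1(\R;Y)\) by \eqref{key1}. We find that \(\int\Theta^2\,d\mu_\epsilon\to\int\Theta^2\,dx\) and \(\|\ell_\epsilon\|_Y\to0\) in \(L^1(d\bbP)\). Hence \(\bbP(\Omega_\epsilon)\to1\) and \(\|w_\epsilon\|_Y\to0\) in probability.

In setting (B), the law of \(Z_k\) does not depend on \(k\), and \(Z_k\to2\) in \(L^q(d\bbP)\) by the mean ergodic theorem. So \eqref{good B} holds with probability tending to one. It remains to show that \(\|\ell_\epsilon\|_X\to0\) in probability.

Let \(F=\cN(\psi)\), so that \([F]_{k,4/3}\leq2nA_k^3\), and let \(R\) be a positive integer. When \eqref{good B} holds, \eqref{key3} bounds the contribution of \(y\notin[-R,R)\) to \(\|\ell_\epsilon\|_X\) by a multiple of
\[
n\sup_{|k|\geq R}(A_k/\Theta_k)^3,
\]
which tends to zero as \(R\to\infty\). On \([-R,R]\), the map \(y\mapsto\cR_yF(y)\) is continuous into \(W^0\) by \eqref{retarded}. By \eqref{L4 decay}, we have \([\cR_yF(y)]_{k,4}\lesssim_R\<k\>^{-1/2}=o(\Theta_k)\), uniformly in \(y\). The map is therefore continuous into \(X\), and Lemma~\ref{l:LLN} shows that its contribution tends to zero in probability. Thus \(\bbP(\Omega_\epsilon)\to1\) and \(\|w_\epsilon\|_X\to0\) in probability.

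For the converse, choose \(\epsilon_j\to0\) so that, almost surely, \(\psi_{\epsilon_j}\) exists for large \(j\) and converges uniformly to \(\psi\). Almost surely, \(\mu_{\epsilon_j}\to\bar\mu\,m\) vaguely. Passing to the limit in \eqref{NLSe} in the sense of distributions and comparing with \eqref{NLS}, we get \((\bar\mu-1)\cN(\psi)=0\). As \(\psi\neq0\), this forces \(\bar\mu=1\).
\end{proof}

\section{Fluctuations}\label{s:fluct}

In this section we assume (V\(_2\)) and keep the spaces \(X\), \(Y\) and events \(\Omega_\epsilon\) of Section~\ref{s:hom}. The space \(Y\) is not a Hilbert space, so Lemma~\ref{l:V} does not apply to \(\ell_\epsilon\) directly. The following factorization remedies this.

\begin{prop}\label{p:factor}
There are a separable Hilbert space \(\cH\), a bounded linear map \(\Lambda\colon\cH\to Y\), and \(h\in L^2(\R;\cH)\) such that
\[
\cR_y[\cN(\psi)(y)]=\Lambda h(y)\quad\text{for almost every }y.
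\]
In setting \textup{(A)}, \(h\) is also bounded.
\end{prop}
\begin{proof}
Let \(F=\cN(\psi)\). In setting (B) we have \(F\in L^2_{t,x}\). By Lemma~\ref{l:Hilbert}, we may take \(\cH=\cH^s\), \(\Lambda=\Lambda_0\), and \(h(y)=F(y)\delta_y\).

In setting (A), Lemma~\ref{l:Hilbert} handles the \(C_TH^s\) norm, and we need a counterpart for the norm of \(X\). Let \(\kappa\) be as in \eqref{Laplace} with \(\lambda=1\). For \(j\in\Z\) and \(\phi\in H^1(I_j)\), set
\[
Q_\omega(\phi)=|\kappa|^{2\alpha}\bigl(|\phi(j)|^2+|\phi(j+1)|^2\bigr)+|\kappa|\,\|\phi\|_{L^2(I_j)}^2+|\kappa|^{-1}\|\phi'\|_{L^2(I_j)}^2.
\]
Extend \(\phi\) outside \(I_j\) by \(\phi(x)=e^{-\kappa|x-x_*|}\phi(x_*)\), where \(x_*\) is the nearest endpoint. Using Sobolev's inequality inside \(I_j\) and \eqref{kappa} outside, we get
\eq{Q sup}{
\sup_x\,\<x-j\>^{2\alpha}|\phi(x)|^2\lesssim Q_\omega(\phi).
}
Let \(\cK_j\) be the Hilbert space of functions \(G\) on \(\R\times I_j\) with
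\[
\|G\|_{\cK_j}^2=\int\<\omega\>^{2\alpha}Q_\omega\bigl(G(\omega,\cdot)\bigr)\,d\omega<\infty.
\]
Define \(\Lambda_j'G\) by extending \(G\) in \(x\) as above, inverting the Fourier transform in \(\omega\), and multiplying by \(e^t\). By \eqref{Q sup} and \eqref{slow},
\[
\|\Lambda_j'G\|_X\lesssim\Theta(j)^{-1}\|G\|_{\cK_j}.
\]

For \(y\in I_j\), let \(G_y\) be the function \eqref{Laplace} with \(g=F(y)\) and \(\lambda=1\). It obeys our extension rule, so \(\Lambda_j'G_y=\cR_yF(y)\). Since \(|\kappa|\geq1\) and \(2\alpha>1\), we have \(Q_\omega(e^{-\kappa|\cdot-y|})\lesssim|\kappa|^{2\alpha}\). Hence, by \eqref{kappa} and \eqref{F bounds},
\[
\|G_y\|_{\cK_j}\lesssim\|F(y)\|_{H_t^{r/2}}\lesssim\Theta(j)^3.
\]
Similarly, Lemma~\ref{l:Hilbert} and \eqref{F bounds} give \(\|F(y)\delta_y\|_{\cH^s}\lesssim\Theta(j)^2\). The function
\[
h(y)=\bigl(\Theta(j)^{-2}G_y,\ \Theta(j)^{-1}F(y)\delta_y\bigr)\in\cK_j\oplus\cH^s
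\]
is thus continuous on \(I_j\), with norm \(O(\Theta(j))\).

Let \(\cH_j\) be the closed linear span of \(h(I_j)\). The two maps
\[
(G,G')\mapsto\Theta(j)^2\Lambda_j'G\qtq{and}(G,G')\mapsto\Theta(j)\Lambda_0G'
\]
both send \(h(y)\) to \(\cR_yF(y)\), so they agree on \(\cH_j\). They therefore define an operator \(\cH_j\to Y\) of norm \(O(\Theta(j))\). Since \(\sum_j\Theta(j)^2<\infty\), the sum of these operators is a bounded map \(\Lambda\) on \(\cH=\bigoplus_j\cH_j\), and \(h\in(L^2\cap L^\infty)(\R;\cH)\).
\end{proof}

A fixed Lebesgue null set almost surely has \(\mu_\epsilon\)-measure zero. Integrating over \([-R,R)\) and letting \(R\to\infty\), we deduce that almost surely \(\ell_\epsilon=\sqrt\epsilon\,\Lambda\int h\,d\nu_\epsilon\in Y\). Consequently,
\eq{formula}{
\varphi_\epsilon=(1-M_\epsilon)^{-1}\Lambda\int h\,d\nu_\epsilon\quad\text{on }\Omega_\epsilon.
}

Let \(Lf=\cD_m(\cN'(\psi)f)\). This is the operator \(M\) for \(\sigma=m\), in which case \(\ell=w=0\). By Propositions~\ref{p:A} and~\ref{p:B}, \(1-L\) is invertible on \(Y\).

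\begin{lem}\label{l:strong}
For each \(f\in Y\), we have \(\|(M_\epsilon-L)f\|_Y\bbo_{\Omega_\epsilon}\to0\) in probability.
\end{lem}
\begin{proof}
With \(F=\cN'(\psi)f\), we have
\[
(M_\epsilon-L)f=\cD_{\mu_\epsilon}\bigl((V[w_\epsilon]-V[0])f\bigr)+\cD_{\mu_\epsilon-m}F.
\]
Every product in the first term contains a factor \(w_\epsilon\). By \eqref{key1} in setting (A) and \eqref{trilinear} in setting (B), this term is \(O(\|w_\epsilon\|_X\|f\|_Y)\) on \(\Omega_\epsilon\). We saw in the proof of Theorem~\ref{t:hom} that \(\|w_\epsilon\|_X\to0\) in probability.

In setting (A), the second term tends to zero by \eqref{key1} and Lemma~\ref{l:LLN}. In setting (B), H\"older's inequality places \(F\) in \(S=S^{4/3,4/3}\cap S^{b',a'}\). Test functions on \((0,T)\times\R\) are dense in \(S\), by truncation and mollification. Since \(\bbE Z_k^2\lesssim1\) and \(b'\leq2\), the estimate \eqref{retarded} and Jensen's inequality give
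\[
\bbE\|\cD_{\mu_\epsilon-m}F'\|_Y\lesssim\|F'\|_S\quad\text{for all }F'\in S.
\]
We may therefore assume that \(F\) is a test function. Then \(y\mapsto\cR_yF(y)\) belongs to \(C_c(\R;Y)\), and Lemma~\ref{l:LLN} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fluct}]
(i) The moment bounds on \(\Omega_\epsilon\) follow from \eqref{formula}, Lemma~\ref{l:V}, and the uniform bound on \((1-M_\epsilon)^{-1}\). In setting (A), the definition \eqref{good A} shows that
\[
\bbP(\Omega_\epsilon^c)\leq\bbP\Bigl[\sqrt\epsilon\int\Theta^2\,d\nu_\epsilon>1\Bigr]+\bbP\Bigl[\sqrt\epsilon\,\Bigl\|\Lambda\int h\,d\nu_\epsilon\Bigr\|_Y>c\Bigr].
\]
Both \(\Theta^2\) and \(h\) lie in \(L^2\cap L^\infty\). Under \eqref{Vp}, Lemma~\ref{l:V} and Markov's inequality bound the right side by \(O(\epsilon^{p/2})\).

(ii) Using the \(\cH\)-valued Wiener integral, define
\[
\varphi=(1-L)^{-1}\Lambda\int h\,d\xi\in Y.
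\]
Pairing with Schwartz functions shows that \(\Lambda\int h\,d\xi\) is the Duhamel integral of \(\cN(\psi)\xi\). Hence \(\varphi\) solves \eqref{lin}. Uniqueness in \(C_TL^2\) follows from Gronwall's inequality, because \(|\psi|^2\in L_t^1L_x^\infty\). When \(\psi_0\in H^1\), this is the solution considered in \cite{HN}, by the uniqueness proved there.

Let \(h'=\sum_i\bbo_{E_i}h_i\) be an \(\cH\)-valued step function, and put \(f_i=(1-L)^{-1}\Lambda h_i\). Define
\[
\varphi_\epsilon'=\sum_i\nu_\epsilon(E_i)f_i\qtq{and}\varphi'=\sum_i\<\bbo_{E_i},\xi\>f_i.
\]
By \eqref{formula}, on \(\Omega_\epsilon\) we have
\[
\varphi_\epsilon-\varphi_\epsilon'=(1-M_\epsilon)^{-1}\Bigl[\Lambda\int(h-h')\,d\nu_\epsilon+\sum_i\nu_\epsilon(E_i)(M_\epsilon-L)f_i\Bigr].
\]
The real random variables \(\nu_\epsilon(E_i)\) are bounded in \(L^2(d\bbP)\). Lemmas~\ref{l:V} and~\ref{l:strong}, together with the Wiener isometry, therefore give
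\[
\limsup_{\epsilon\to0}\bbE\min\{1,\|\varphi_\epsilon-\varphi_\epsilon'\|_Y\}+\bbE\|\varphi-\varphi'\|_Y\lesssim\|h-h'\|_{L^2}.
\]
By \eqref{CLT} and the Cram\'er--Wold device, \(\varphi_\epsilon'\to\varphi'\) in distribution. So for any bounded Lipschitz function \(\Phi\) on \(C_TH^s\),
\[
\limsup_{\epsilon\to0}|\bbE\Phi(\varphi_\epsilon)-\bbE\Phi(\varphi)|\lesssim_\Phi\|h-h'\|_{L^2}.
\]
Step functions are dense in \(L^2(\R;\cH)\), so \(\varphi_\epsilon\to\varphi\) in distribution. To obtain convergence on \([-T,T]\), apply the same argument to the product of the spaces for positive and for negative times.

(iii) Choose \(\zeta\in C_c^\infty(0,T)\) so that \(g=\int\zeta\,\cN(\psi)\,dt\in L^2\) is nonzero. Testing \eqref{lin} against \(\zeta\) gives
\[
g\xi=\p_x^2\int\zeta\varphi\,dt-i\int\zeta'\varphi\,dt-\int\zeta\,\cN'(\psi)\varphi\,dt.
\]
The last two terms lie in \(L^2\). Thus \(\varphi\in L_t^\infty H^{3/2}\) implies \(g\xi\in H^{-1/2}\). However,
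\[
\bbE\|g\xi\|_{H^{-1/2}}^2=\tfrac v{2\pi}\|g\|_{L^2}^2\int\<\eta\>^{-1}\,d\eta=\infty.
\]
By Fernique's theorem \cite{Fe}, a measurable seminorm of a Gaussian vector that is finite with positive probability has finite moments. Hence \(g\xi\notin H^{-1/2}\) almost surely, and so \(\varphi\notin L_t^\infty H^{3/2}\) almost surely.

Finally, for each \(R\) the set \(\{f:\|f\|_{L_t^\infty H^{3/2}}\leq R\}\) is closed in \(C_TL^2\) and is null for the law of \(\varphi\). By (ii) and the portmanteau theorem, the probability that \(\varphi_\epsilon\) belongs to it tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:moments}]
We use the deterministic well-posedness theorem of \cite{HKV}. Let \(\mathfrak w\) be the piecewise linear weight with
\[
\mathfrak w(k)=4+\sup_{j\in\Z}\bigl[\mu_\epsilon([j-\tfrac12,j+\tfrac12))^2-|k-j|\bigr].
\]
The theorem states that if \(\mathfrak w\) is finite and \(\psi_0\in H^1\cap L^2(\mathfrak w\,dx)\), then \eqref{NLSe} has a global solution \(u\in C(\R;H^1\cap L^2(\mathfrak w\,dx))\) that conserves mass and energy. Bounding the supremum by the sum of the positive parts gives
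\[
\bbE\,\mathfrak w(k)\lesssim1+\bbE\,\mu_\epsilon(I_0)^4\lesssim1,
\]
so the theorem applies almost surely.

Since \(Z_k^2\lesssim\mathfrak w\) on \(I_k\), the Gagliardo--Nirenberg inequality yields
\[
\sum_kZ_k\|u(t)\|_{L^\infty(I_k)}^2\lesssim\|u(t)\|_{L^2(\mathfrak w\,dx)}\|u(t)\|_{H^1}.
\]
Squaring and integrating in time, we obtain \eqref{class}. By Corollary~\ref{c:unique}, \(u=\psi_\epsilon\) on \(\Omega_\epsilon\), and we use \(u\) to define \(\psi_\epsilon\) elsewhere.

The conservation laws give
\eq{energy}{
\|\psi_\epsilon\|_{C_TH^1}^2\leq\|\psi_0\|_{H^1}^2+\int|\psi_0|^4\,d\mu_\epsilon.
}
Each moment of the right side is bounded uniformly in \(\epsilon\), because \(\sum_k\sup_{I_k}|\psi_0|^4<\infty\) and the moments of \(\mu_\epsilon(I_k)\) are uniformly bounded. Together with Theorem~\ref{t:hom}, this proves the first claim.

For the second, \eqref{energy} implies
\[
\|\psi_\epsilon-\psi\|_{C_TH^1}\lesssim1+\sqrt\epsilon\,\Bigl|\int|\psi_0|^4\,d\nu_\epsilon\Bigr|.
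\]
We use this on \(\Omega_\epsilon^c\). By \eqref{rate} and Lemma~\ref{l:V}, we get \(\bbE\|\varphi_\epsilon\|_{C_TH^1}^n\lesssim_n1\) for every even \(n\). Thus \(\|\varphi_\epsilon\|_{C_TH^1}^p\) is uniformly integrable, and the claim follows from Theorem~\ref{t:fluct}(ii).
\end{proof}

\appendix

\section{Dispersive estimates}\label{a:linear}

\begin{proof}[Proof of Lemma~\ref{l:free}]
By density, we may take \(f\) to be a Schwartz function. Fix \(\zeta\in C_c^\infty(\R)\) equal to \(1\) on \([0,T]\). Let \(u_\omega(x)\) be the Fourier transform in time of \(\zeta u\), so that \(\widehat{u_\omega}(\eta)=\hat\zeta(\omega+\eta^2)\hat f(\eta)\). Since \(\int|\hat\zeta(\omega+\eta^2)|\,d\eta\lesssim\<\omega\>^{-1/2}\), Cauchy--Schwarz gives
\[
|u_\omega(x)|^2\lesssim\<\omega\>^{-\frac12}\int|\hat\zeta(\omega+\eta^2)|\,|\hat f(\eta)|^2\,d\eta.
\]
Integrating in \(\omega\), we recover Kato's smoothing estimate: for all \(s\in\R\),
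\eq{Kato}{
\sup_x\|\zeta u(x)\|_{H^{s/2+1/4}(\R)}\lesssim\|f\|_{H^s}.
}
This bounds the second term in \eqref{maximal}.

Next, let \(\eta_0=\sqrt{\max\{-\omega,0\}}\), and note that \((|\eta|-\eta_0)^2\leq|\omega+\eta^2|\). Split \(u_\omega\) into its positive and negative frequencies, multiply the pieces by \(e^{\mp i\eta_0x}\), and apply the inequality \(\sum_k\sup_{I_k}|\phi|^2\lesssim\|\phi\|_{H^1}^2\). This gives
\[
\sum_k\sup_{I_k}|u_\omega|^2\lesssim\int\<\omega+\eta^2\>|\hat\zeta(\omega+\eta^2)|^2|\hat f(\eta)|^2\,d\eta.
\]
Integrating against \(\<\omega\>^r\,d\omega\) proves the \(H_t^{r/2}\) part of \eqref{maximal}.

The remaining estimates use the \(TT^*\) method. For \(|s|<1\) and \(t\in[0,T]\), let \(U_xf(t)=(e^{it\p_x^2}\<\p_x\>^{-s}f)(x)\). Then \(U_xU_y^*\) has kernel \(\sum_NK_N(t-\tau,x-y)\), where
\[
K_N(t,z)=\tfrac1{2\pi}\int e^{iz\eta-it\eta^2}\<\eta\>^{-2s}\phi_N(\eta)\,d\eta
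\]
and \((\phi_N)_{N\geq1}\) is a dyadic partition of unity. We integrate by parts when \(|t|\leq\frac{|z|}{8N}\), and use van der Corput's lemma otherwise. For \(|t|\leq T\), this yields
\eq{KN}{
|K_N(t,z)|\lesssim N^{1-2s}\begin{cases}\<Nz\>^{-\frac12}&\text{always},\\ \<Nz\>^{-3}&\text{if }|z|\geq8TN.\end{cases}
}

Take \(s=r\). By \eqref{KN},
\[
\sum_{j\in\Z}\ \sup_{|t|\leq T,\ |z-j|\leq1}|K_N(t,z)|\lesssim N^{1-2r},
\]
which is summable in \(N\). So for \(x\in I_k\) and \(y\in I_j\), the norm of \(U_xU_y^*\colon L_t^1\to L_t^\infty\) is bounded by a summable function of \(k-j\). For any points \(x_k\in I_k\), Young's inequality now gives
\[
\Bigl\|\sum_kU_{x_k}^*g_k\Bigr\|_{L^2}^2\lesssim\sum_k\|g_k\|_{L_t^1}^2.
\]
By duality, this completes the proof of \eqref{maximal}.

Now take \(s=\frac1a-\frac1b\). We claim that
\eq{TT}{
\|U_xU_y^*\|_{L_t^{b'}\to L_t^b}\lesssim\<x-y\>^{-\frac2a}.
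}
For bounded \(z=x-y\), this follows from \eqref{Kato} and the embedding \(H^{1/a}(\R)\subseteq L^b(\R)\), as \(\frac s2+\frac14=\frac1a\). Suppose that \(|z|\) is large. By \eqref{KN}, the frequencies \(N\leq\frac{|z|}{8T}\) contribute \(O(|z|^{-3})\). For larger \(N\), the change of variables \(\omega=-\eta^2\) shows that convolution with \(K_N(\cdot,z)\) has norm \(O(N^{-1-2s})\) on \(L^2\). Interpolating with \eqref{KN}, its norm from \(L_t^{b'}\) to \(L_t^b\) is at most a multiple of
\[
N^{-2s}\bigl(N/|z|\bigr)^{\frac1a}N^{-\frac2b}=(N|z|)^{-\frac1a}.
\]
Summing over dyadic \(N\gtrsim|z|\) proves \eqref{TT}.

From \eqref{TT} and the discrete Hardy--Littlewood--Sobolev inequality,
\[
\Bigl\|\sum_kU_{x_k}^*g_k\Bigr\|_{L^2}\lesssim\bigl\|\|g_k\|_{L_t^{b'}}\bigr\|_{\ell^{a'}},
\]
which is dual to \eqref{Str}. Finally, when \(a=b=4\), the map \(g\mapsto(\cR_yg)(x)\) is obtained from \(-iU_xU_y^*\) by restricting its locally integrable kernel to \(\tau<t\). By the Christ--Kiselev lemma \cite{CK}, such a restriction preserves \(L^{p_1}\to L^{p_2}\) bounds, up to a constant, whenever \(p_1<p_2\). So \eqref{L4 decay} follows from \eqref{TT}.
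\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:retarded}]
We follow the \(p\)-variation argument of Koch and Tataru \cite{KT}. Denote the right side of \eqref{retarded} by \(\|F\|_\star\). We may assume that \(\|F\|_\star=1\) and that \(F\) vanishes outside finitely many \(I_k\); the general case follows by summing over \(k\). Put
\[
g(t)=-i\int_0^te^{-i\tau\p_x^2}[F(\tau)\,d\sigma]\,d\tau,\qtq{so that}\cD_\sigma F=e^{it\p_x^2}g(t).
\]
The dual of \eqref{Str} for the pair \((b,a)\) gives
\[
\|g(t')-g(t)\|_{H^s}\lesssim\|\bbo_{[t,t']}F\|_\star.
\]
Hence \(g\) is continuous and bounded in \(H^s\). Since \(a',b'\leq2\), Minkowski's inequality also shows that
\[
\sum_i\|g(t_{i+1})-g(t_i)\|_{H^s}^2\lesssim1
\]
for every increasing sequence of times \(t_i\).

For \(j\geq0\), start a new step each time \(g\) has moved by \(2^{-j}\). This produces a step function \(g_j\) with \(O(4^j)\) steps and \(\sup_t\|g-g_j\|_{H^s}\leq2^{-j}\). As \(a\leq b\), functions \(u_i\) with disjoint time supports satisfy
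\[
\Bigl\|\sum_iu_i\Bigr\|_{S^{a,b}}^a\leq\sum_i\|u_i\|_{S^{a,b}}^a.
\]
Applying \eqref{Str} on each step, we obtain
\[
\|e^{it\p_x^2}g_0\|_{S^{a,b}}\lesssim1\qtq{and}\|e^{it\p_x^2}(g_{j+1}-g_j)\|_{S^{a,b}}\lesssim4^{\frac ja}2^{-j}.
\]
This is summable because \(a>2\), which proves \eqref{retarded}.
\end{proof}

\end{document}
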